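# The Price of an Unknown Segmentation in Kernel Multiple Change-point Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

The oracle inequality of Arlot, Celisse and Harchaoui for kernel change-point detection, like its real-valued predecessors, charges $D\log(n/D)$ for a segmentation of $n$ observations into $D$ segments. We determine the true price of every segmentation $\tau$, up to numerical constants. It is an explicit function $\mathcal C(\tau)$ of the ratios between the lengths of consecutive segments. Penalizing kernel least squares by $\mathcal C$ gives a quadratic-time algorithm that satisfies an oracle inequality with remainder $\mathcal C(\tau)$. For every $\tau$, no estimator does better over the segmentations having the same shape as $\tau$. Since $\mathcal C(\tau)\le 25D$ for all but a fraction $e^{-D}$ of the segmentations, the logarithmic factor typically disappears. No penalty depending only on $D$ achieves this. A weighted version of the penalty adapts to an unknown, time-varying noise level, which addresses the heteroscedasticity problem left open by the same authors.

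## 1 Introduction

Multiple change-point detection cuts a sequence of $n$ observations into segments on which their distribution is constant. The kernel change-point algorithm (KCP) of Arlot, Celisse and Harchaoui (2019) does so for data of any type, by penalized least squares in a reproducing kernel Hilbert space.

If the right segmentation were known, estimating the segment means would cost $\sum_\ell v_\ell/n$, where $v_\ell$ is the variance on segment $\ell$. The guarantee for KCP is of order $M^2D\log(en/D)/n$, where $D$ is the number of segments and $M^2$ bounds the kernel. It thus loses a logarithm and replaces the local variances by a global bound. This paper asks how much of that loss is really due to not knowing the segmentation.

**Related work.** The penalty $D\log(en/D)$ comes from Gaussian model selection (Birgé and Massart, 2001; Comte and Rozenholc, 2004; Lebarbier, 2005). It is minimax over all signals with $D\ge3$ segments, while the rate for $D=2$ is $\log\log n$ (Gao, Han and Zhang, 2020). The logarithm can be avoided by allowing only dyadic partitions (Akakpo, 2011; see also Birgé and Massart, 2000), but one arbitrarily placed jump may then need $\log n$ segments. Arlot et al. (2019, Section 4.5) point out this trade-off.

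Other penalties and thresholds depend on the segment lengths $n_\ell$ (Dümbgen and Spokoiny, 2001; Zhang and Siegmund, 2007; Frick, Munk and Sieling, 2014). The closest work is by Verzelen et al. (2023). Their penalty is of order $\sum_\ell\log(en/n_\ell)$, which is $D\log(eD)$ for equal segments, and they obtain optimal detection and localization when no false detection is tolerated. Garreau and Arlot (2018) prove that KCP is consistent.

For heteroscedastic data, Arlot and Celisse (2011) show that least squares can fail for every choice of $D$, and they propose cross-validation. Pein, Sieling and Munk (2017) treat real Gaussian data whose variance changes only where the mean does. Arlot et al. (2019, Section 8.3) leave the kernel case open.

**Main contributions.** First, we introduce a complexity $\mathcal C(\tau)$ and prove an oracle inequality over all segmentations with $\mathcal C(\tau)$ in place of $D\log(en/D)$ (Theorem 3). Up to constants, it contains both the inequality for KCP and the log-free inequality for dyadic partitions. For most segmentations it has no logarithm, and most change-points are then found at a constant signal-to-noise ratio (Corollary 4).

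Second, we prove a matching minimax lower bound for each shape of segmentation (Theorem 5). We also show that least squares with any choice of $D$ loses the logarithm on equally spaced changes (Proposition 6). To our knowledge, these results are new even for real Gaussian data.

Third, a weighted penalty gives an oracle inequality in terms of unknown local variances (Theorem 7). For regular segmentations and variance profiles, its main term is the risk of the estimator that knows the segmentation.

**Outline.** Section 2 sets up the problem and Section 3 gives the algorithm. Section 4 states the results, and Section 5 proves the main ones. The appendices contain the remaining proofs and the classical inequalities we use.

**Notation.** We write $(s,t]=\{s+1,\dots,t\}$, $a_+=\max(a,0)$ and $a_-=\max(-a,0)$. The relation $a\lesssim b$ means $a\le Cb$ for a numerical constant $C$. Throughout, $n\ge3$.

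## 2 The change-point problem

Let $X_1,\dots,X_n$ be independent observations in a set $\mathcal X$. Let $k$ be a positive semidefinite kernel on $\mathcal X$ with separable Hilbert space $\mathcal H$, and set
$$Y_i=k(X_i,\cdot),\qquad \mu^\star_i=\mathbb E Y_i,\qquad \varepsilon_i=Y_i-\mu_i^\star,\qquad v_i=\mathbb E\|\varepsilon_i\|^2 .$$
We do not assume that $\mu^\star$ is piecewise constant.

A segmentation is a sequence $0=\tau_0<\dots<\tau_D=n$. Its segments are $\lambda_\ell=(\tau_{\ell-1},\tau_\ell]$, with lengths $n_\ell$. Let $F_\tau\subset\mathcal H^n$ be the space of sequences that are constant on each segment. Let $\Pi_\tau$ be the orthogonal projection onto $F_\tau$, and $\widehat\mu_\tau=\Pi_\tau Y$. The risk and the criterion of Harchaoui and Cappé (2007) are
$$\mathcal R(\mu)=\frac1n\|\mu-\mu^\star\|^2,\qquad
\widehat{\mathcal R}(\tau)=\frac1n\|Y-\widehat\mu_\tau\|^2=\frac1n\sum_{\ell=1}^Dn_\ell\,\widehat v(\lambda_\ell),$$
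where
$$\widehat v(\lambda)=\frac1{|\lambda|}\sum_{i\in\lambda}k(X_i,X_i)-\frac1{|\lambda|^2}\sum_{i,i'\in\lambda}k(X_i,X_{i'})$$
is the empirical variance on $\lambda$.

Our lower bounds use two models with the linear kernel on $\mathbb R$.

**Example 1 (Gaussian data).** $Y_i\sim\mathcal N(\mu_i^\star,1)$.

**Example 2 (binary data).** $Y_i\in\{-1,1\}$ has mean $\mu_i^\star$.

## 3 Penalizing the shape of a segmentation

### 3.1 The algorithm

Define the scale of segment $\ell$ and the change of scale at $\tau_\ell$ by
$$j_\ell=\lfloor\log_2n_\ell\rfloor,\qquad d_\ell=j_{\ell+1}-j_\ell .$$
The *complexity* of $\tau$ is
$$\mathcal C(\tau)=1+\sum_{\ell=1}^{D-1}\log_2(2+|d_\ell|)+V(\tau),\qquad
V(\tau)=\min_{1\le p\le D}\Big\{\sum_{\ell<p}(d_\ell)_-+\sum_{\ell\ge p}(d_\ell)_+\Big\}.\tag{1}$$
The expression in braces equals $\frac12(\sum_\ell|d_\ell|+j_1+j_D)-j_p$, so the minimum is reached at a longest segment. The term $V$ is the total depth of the interior valleys of the sequence $(j_\ell)$. It is large when short segments are hidden between long ones.

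> **Algorithm 1.** Given $c>0$, set $\mathrm{pen}(\tau)=c\,\mathcal C(\tau)/n$. Output a minimizer $\widehat\tau$ of $\widehat{\mathcal R}(\tau)+\mathrm{pen}(\tau)$ over all segmentations.

### 3.2 Examples of complexities

For $D$ equal segments, $\mathcal C=D$. For one change-point at $m\le n/2$, $\mathcal C$ is of order $\log\log(16n/m)$. For a segment of length $m$ between two segments of length of order $n$, it is of order $\log(en/m)$.

**Proposition 1.**

1. For every $\tau$ with $D$ segments, $D\le\mathcal C(\tau)\le D+4D\log_2(n/D)$.
2. If $n$ is a power of two and $\tau$ is obtained by repeated halving, then $\mathcal C(\tau)\le9D$.
3. Among the segmentations with $D$ segments, the proportion with $\mathcal C(\tau)>25D$ is at most $e^{-D}$.

### 3.3 Practical issues

Minimize jointly over $\tau$ and the index $p$ in (1). The penalty is then a sum of terms, each involving two consecutive scales and one bit telling whether $p$ has been reached. So dynamic programming applies, with states (right end, scale of the last segment, bit).

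For each left end $s$, the best way of starting a segment of each scale at $s$ is computed once, in time $O(\log^2n)$. Each pair $(s,t)$ then costs $O(1)$ operations. Computing the segment costs as in Celisse et al. (2018), Algorithm 1 takes $O(n^2)$ operations and kernel evaluations. It needs no upper bound on $D$.

## 4 Theoretical analysis

### 4.1 Assumptions

We use one of the following conditions, for all $i$:
$$\mathbb E\exp(\|\varepsilon_i\|^2/\sigma^2)\le e,\tag{SG}$$
$$k(X_i,X_i)\le M^2\quad\text{almost surely.}\tag{Db}$$
Condition (Db) is the assumption of Arlot et al. (2019). It implies (SG) with $\sigma=2M$. Both examples satisfy (SG) with $\sigma=2$.

### 4.2 A uniform concentration inequality

For an interval $J$, let $S_J=\sum_{i\in J}\varepsilon_i$. For a segment $\lambda$, let
$$Z(\lambda)=\frac1{|\lambda|}\max_{J\subset\lambda}\|S_J\|^2 ,$$
where the maximum is over intervals.

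**Proposition 2.** Assume (SG) and let $y\ge0$. With probability at least $1-e^{-y}$, every segmentation $\tau$ satisfies
$$\|\Pi_\tau\varepsilon\|^2\le\sum_\ell Z(\lambda_\ell)\lesssim\sigma^2\big(\mathcal C(\tau)+y\big).$$

A union bound over segmentations cannot give this, since about $(n/D)^D$ of them have complexity of order $D$.

### 4.3 Oracle inequality

**Theorem 3.** There are numerical constants $L_1,L_2$ such that the following holds. Assume (SG), and let $c\ge L_1\sigma^2$ and $y\ge0$. With probability at least $1-e^{-y}$, the output of Algorithm 1 satisfies
$$\mathcal R(\widehat\mu_{\widehat\tau})+\mathrm{pen}(\widehat\tau)\le2\min_\tau\big\{\mathcal R(\Pi_\tau\mu^\star)+\mathrm{pen}(\tau)\big\}+\frac{L_2\sigma^2y}{n}.$$

We always have $\mathcal R(\Pi_\tau\mu^\star)\le\mathcal R(\widehat\mu_\tau)$. By Proposition 1, Theorem 3 therefore gives the guarantee of KCP up to constants. It improves that guarantee by a factor $\log(n/D)$ when the best segmentation is dyadic or typical. It also yields a statement about the change-points themselves.

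**Corollary 4.** Let $c=L_1\sigma^2$ and suppose $\mu^\star\in F_\tau$. Let $\Delta_\ell$ be the norm of the jump at $\tau_\ell$, let $r_\ell=\min(n_\ell,n_{\ell+1})$, and let $e_\ell$ be the distance from $\tau_\ell$ to $\widehat\tau$. With probability at least $1-e^{-y}$, the segmentation $\widehat\tau$ has $\lesssim\mathcal C(\tau)+y$ segments, and
$$\sum_{\ell<D}\Delta_\ell^2\min(e_\ell,r_\ell)\lesssim\sigma^2\big(\mathcal C(\tau)+y\big).$$

Take $\mathcal C(\tau)\le25D$, $y\le D$ and any $K\ge1$. Apart from $O(D/K)$ exceptions, every change-point with $r_\ell\Delta_\ell^2>K\sigma^2$ is located within $K\sigma^2/\Delta_\ell^2$. This threshold does not grow with $n$ or $D$. Detecting all change-points with no false detection requires instead a threshold of order $\sigma^2\log(n/r_\ell)$ (Verzelen et al., 2023).

### 4.4 Optimality

A lower bound must concern a class of segmentations, since an estimator could be built for one given $\tau$. We use the segmentations with the *same shape* as $\tau$:
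$$\mathcal N(\tau)=\big\{\tau'\text{ with }D\text{ segments}:\ |d'_\ell-d_\ell|\le2+|d_\ell|/2\ \text{ for all }\ell<D\big\}.$$

**Theorem 5.** In Example 1, for every $n$ and every segmentation $\tau$,
$$\frac{\mathcal C(\tau)}n\ \lesssim\ \inf_{\widetilde\mu}\ \sup_{\tau'\in\mathcal N(\tau)}\ \sup_{\mu^\star\in F_{\tau'}}\mathbb E\,\mathcal R(\widetilde\mu)\ \lesssim\ \frac{\mathcal C(\tau)}n ,$$
where the infimum is over all estimators. The same holds in Example 2 if every segment of $\tau$ has at least $\log n$ points. Algorithm 1 with $c=4L_1$ attains the upper bound for all $\tau$ at once.

The proof shows that the part $D+V(\tau)$ of the price must be paid even when every segment length is known to within a sixteenth of its value.

The next result shows that the penalty has to involve more than $D$. Let $\widehat\tau(D')$ minimize $\widehat{\mathcal R}$ among the segmentations with $D'$ segments.

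**Proposition 6.** Consider Example 1 or 2 with $n=Dm$, where $D\ge60$ is even and $m$ exceeds a numerical constant. Let $\mu^\star$ equal $(-1)^\ell\sqrt{\log m/(160m)}$ on the $\ell$-th of $D$ equal segments. With probability at least $9/10$,
$$\min_{1\le D'\le n}\mathcal R\big(\widehat\mu_{\widehat\tau(D')}\big)\ge\frac{D\log(n/D)}{320\,n}.$$

On this signal, Algorithm 1 has risk $O(D/n)$. Proposition 6 covers KCP, Schwarz's criterion (Yao, 1988), and every other rule for choosing $D'$, however it is calibrated.

### 4.5 Heteroscedastic data

Assume (Db) with $M$ known. If the $X_i$ are identically distributed on a segment $\lambda$, let $\nu(\lambda)$ be their common variance $v_i$. Otherwise, let $\nu(\lambda)=\max_{i\in\lambda}(\mathbb E\|\varepsilon_i\|^4)^{1/2}$.

A *weighted segmentation* $(\tau,w)$ gives each segment a weight
$$w_\ell\in\{M^2,M^2/2,M^2/4,\dots\}\quad\text{with}\quad w_\ell\ge M^2\min(1,\log n/n_\ell).$$
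It is *feasible* if $w_\ell\ge\widehat v(\lambda_\ell)$ for all $\ell$. It is *valid* if $w_\ell\ge\min(M^2,\nu(\lambda_\ell))$ for all $\ell$. Its complexity is
$$\mathcal C(\tau,w)=\sum_{\ell<D}\min(w_\ell,w_{\ell+1})(1+|d_\ell|)+\Big(w_1+\sum_{\ell<D}|w_{\ell+1}-w_\ell|\Big)\log n .$$

> **Algorithm 2.** Given $c>0$, minimize $\widehat{\mathcal R}(\tau)+c\,\mathcal C(\tau,w)/n$ over feasible pairs $(\tau,w)$. Output the resulting segmentation $\widehat\tau$.

With the last weight added to the state, dynamic programming takes $O(n^2\log n)$ operations.

**Theorem 7.** There is a numerical constant $L_3\ge1$ such that, under (Db) and for $c\ge L_3$, Algorithm 2 satisfies
$$\mathbb E\,\mathcal R(\widehat\mu_{\widehat\tau})\lesssim c\min_{(\tau,w)\text{ valid}}\Big\{\mathcal R(\Pi_\tau\mu^\star)+\frac{\mathcal C(\tau,w)}n\Big\}.$$

The constant $c$ no longer depends on the noise level. For any $\tau$, the smallest valid weights give
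$$\mathcal C(\tau,w)\lesssim\sum_\ell\Big(\nu(\lambda_\ell)\log n+\frac{M^2\log^2n}{n_\ell}\Big),$$
so each segment pays for its own noise.

Suppose in addition that $|d_\ell|=O(1)$, that these weights are comparable to the average variances on the segments, and that they have $O(1)$ monotone stretches. The bound is then of order
$$\mathbb E\,\mathcal R(\widehat\mu_\tau)+\frac{\max_\ell w_\ell\,\log n}{n}.$$
This is the risk with $\tau$ known, plus a single logarithmic term.

## 5 Main proofs

### 5.1 Outline

Fix a deterministic segmentation $\tau$. Let $f=\Pi_\tau\mu^\star$, $b=\|f-\mu^\star\|^2$ and $g=\widehat\mu_{\widehat\tau}$. By the definition of $\widehat\tau$, and since $\|Y-\widehat\mu_\tau\|\le\|Y-f\|$,
$$\|g-\mu^\star\|^2+n\,\mathrm{pen}(\widehat\tau)\le b+n\,\mathrm{pen}(\tau)+2\langle\varepsilon,g-f\rangle.\tag{2}$$

Two ideas control the last term without a logarithm. First, the common refinement of $\tau$ and $\widehat\tau$ may contain very short cells. On such a cell, $g-f$ is its value on the adjacent cell, shifted by a *deterministic* jump of $f$. This leads to a random walk with negative drift, as in classical localization proofs (Yao and Au, 1989; Verzelen et al., 2023).

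Second, each change-point needs to be encoded only to the precision of its shorter adjacent segment. This is an explicit form of the principle that local entropy governs the risk (see Birgé, 2006).

### 5.2 The linear term

Let $\eta=1/42$. For $\ell<D$, put $t=\tau_\ell$, $\delta_\ell=f_{t+1}-f_t$ and $r_\ell=\min(n_\ell,n_{\ell+1})$. Define
$$Q_\ell^+=\max_{1\le h\le n_{\ell+1}}\frac{\|S_{(t,t+h]}\|^2}{\max(h,r_\ell)},\qquad
K_\ell^+=\max_{0\le h\le n_{\ell+1}}\big\{-2\langle S_{(t,t+h]},\delta_\ell\rangle-\eta h\|\delta_\ell\|^2\big\}.$$
Define $Q_\ell^-$ and $K_\ell^-$ in the same way, with the intervals $(t-h,t]$ for $h\le n_\ell$, and with $-\delta_\ell$ in place of $\delta_\ell$. Set
$$\Xi=\sum_{\ell<D}\big[(Q_\ell^++Q_\ell^-)/\eta+K_\ell^++K_\ell^-\big].$$

**Lemma 8.** For every segmentation $\tau'$, with segments $\lambda'$, and every $g\in F_{\tau'}$,
$$2\langle\varepsilon,g-f\rangle\le7\eta\|g-f\|^2+\frac4\eta\sum_{\lambda'}Z(\lambda')+\Xi .$$

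*Proof.* The points of $\tau$ cut a segment $\lambda'$ into cells $J_1,\dots,J_q$. On a cell $J$, the sequence $g-f$ has a constant value $u_J$. Write $E(J)=|J|\,\|u_J\|^2$. We use $2\langle S,u\rangle\le\eta m\|u\|^2+\|S\|^2/(\eta m)$, which holds for all $m>0$.

If $q=1$, then $2\langle S_{\lambda'},u_{\lambda'}\rangle\le\eta E(\lambda')+Z(\lambda')/\eta$. A cell $J_i$ with $1<i<q$ is a whole segment $\lambda_{\ell+1}$ of $\tau$, and contributes at most $\eta E(J_i)+Q_\ell^+/\eta$.

Now let $q\ge2$. Consider the last cell $J=(\tau_\ell,\tau_\ell+h]$ and its predecessor $J'$, and let $m=\max(h,|J'|)$. If $q=2$, then $m\ge|\lambda'|/2$, so $\|S_J\|^2/m\le2Z(\lambda')$. If $q>2$, then $J'=\lambda_\ell$, so $\|S_J\|^2/m\le Q_\ell^+$.

When $m=h$, the cell contributes at most $\eta E(J)+\|S_J\|^2/(\eta m)$. When $m=|J'|>h$, we use $u_J=u_{J'}-\delta_\ell$ to get
$$2\langle S_J,u_J\rangle\le\eta E(J')+\frac{\|S_J\|^2}{\eta m}+\eta h\|\delta_\ell\|^2+K_\ell^+,$$
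and here $h\|\delta_\ell\|^2\le2E(J)+2E(J')$. The first cell is treated symmetrically.

We sum over all cells. Each $E(J)$ has total coefficient at most $7\eta$, and each $Z(\lambda')$ at most $4/\eta$. Each term of $\Xi$ appears at most once. ∎

Since $7\eta\|g-f\|^2\le\frac13(\|g-\mu^\star\|^2+b)$, inequality (2) becomes
$$\tfrac23\|g-\mu^\star\|^2+n\,\mathrm{pen}(\widehat\tau)\le\tfrac43b+n\,\mathrm{pen}(\tau)+168\sum_{\lambda'\text{ in }\widehat\tau}Z(\lambda')+\Xi .\tag{3}$$

### 5.3 The quadratic term: proof of Proposition 2

**Rounding.** For $1\le\ell<D$, let
$$m_\ell=2^{\min(j_\ell,j_{\ell+1})},\qquad t_\ell=m_\ell\lfloor\tau_\ell/m_\ell\rfloor .$$
Put $t_0=0$, $t_D=n$ and $m_0=m_D=0$. The *code* of $\tau$ is the list of the $j_\ell$ and the $t_\ell$. It determines $\mathcal C(\tau)$ and the intervals $\lambda_\ell^+=(t_{\ell-1},t_\ell+m_\ell]$. These satisfy
$$\lambda_\ell\subset\lambda_\ell^+\subset\lambda_{\ell-1}\cup\lambda_\ell\cup\lambda_{\ell+1},\qquad|\lambda_\ell^+|\le4\cdot2^{j_\ell}.$$

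Let $Z_\ell^+=2^{-j_\ell}\max_{J\subset\lambda_\ell^+}\|S_J\|^2$, so that $Z(\lambda_\ell)\le Z_\ell^+$. Every $S_J$ is a difference of two partial sums, so (B.2) gives $\mathbb P(Z_\ell^+>128\sigma^2z)\le2e^{-z}$. The variables $Z_\ell^+$ with $\ell$ in one class modulo 3 are independent. By Lemma 10, for a fixed code and $z\ge0$,
$$\mathbb P\Big(\sum_\ell Z_\ell^+>256\sigma^2(D\log3+3z)\Big)\le e^{-z}.\tag{4}$$

**Counting.** Fix $D$ and $(d_\ell)$. These determine $(j_\ell)$, because $n/2<\sum_\ell2^{j_\ell}\le n$. Let $p$ attain the minimum in (1).

For $\ell<p$, knowing $t_{\ell-1}$ confines $\tau_\ell$ to an interval of length at most $2\cdot2^{j_\ell}$. So $t_\ell$ has at most
$$2\cdot2^{j_\ell}/m_\ell+1\le4\cdot2^{(d_\ell)_-}$$
possible values. For $\ell\ge p$ we proceed from the right: given $t_{\ell+1}$, there are at most $4\cdot2^{(d_\ell)_+}$ values of $t_\ell$. Hence at most $4^D2^{V}$ codes have this $D$ and these $(d_\ell)$.

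By (1) and $\mathcal C\ge D$, we have $2^{-6\mathcal C}\le2^{-4D}2^{-V}\prod_\ell(2+|d_\ell|)^{-2}$. Since $\sum_{d\in\mathbb Z}(2+|d|)^{-2}\le2$,
$$\sum_{\text{codes}}2^{-6\mathcal C}\le\sum_{D\ge1}4^D\,2^{-4D}\,2^{D-1}\le1 .$$
Apply (4) with $z=y+6\,\mathcal C\log2$ and take a union bound over the codes. ∎

### 5.4 Proof of Theorem 3

Choose $\tau$ to minimize $\mathcal R(\Pi_\tau\mu^\star)+\mathrm{pen}(\tau)$. It remains to bound $\Xi$.

We have $n_{\ell+1}<2^{|d_\ell|+1}r_\ell$. Therefore
$$Q_\ell^+\le\max_{0\le i\le|d_\ell|+1}\ \frac{1}{2^{i-1}r_\ell}\ \max_{h\le\min(2^ir_\ell,\,n_{\ell+1})}\|S_{(\tau_\ell,\tau_\ell+h]}\|^2,\tag{5}$$
and (B.2) gives $\mathbb P(Q_\ell^+>16\sigma^2z)\le2(2+|d_\ell|)e^{-z}$.

By (B.3), the exponential of $\eta/(8\sigma^2)$ times the process defining $K_\ell^+$ is a supermartingale. So $\mathbb P(K_\ell^+>8\sigma^2z/\eta)\le e^{-z}$. The same bounds hold for $Q_\ell^-$ and $K_\ell^-$.

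Each of the four families $(Q_\ell^+)$, $(Q_\ell^-)$, $(K_\ell^+)$, $(K_\ell^-)$ is independent, because its members involve different segments. By Lemma 10, $\Xi\lesssim\sigma^2(\mathcal C(\tau)+y)$ with probability at least $1-e^{-y}/2$.

Combine this with Proposition 2, used at level $y+\log2$. For a numerical constant $A_0$, with probability at least $1-e^{-y}$, the last two terms of (3) sum to at most
$$A_0\sigma^2\big(\mathcal C(\widehat\tau)+\mathcal C(\tau)+y\big).$$
If $c\ge3A_0\sigma^2$, then (3) gives
$$\tfrac23\big(\|g-\mu^\star\|^2+n\,\mathrm{pen}(\widehat\tau)\big)\le\tfrac43\big(b+n\,\mathrm{pen}(\tau)\big)+A_0\sigma^2y .$$
This is the claim. ∎

### 5.5 Proof of Theorem 5

If $\tau'\in\mathcal N(\tau)$, then $(d'_\ell)_\pm\le2+\frac32(d_\ell)_\pm$. Hence $\mathcal C(\tau')\lesssim\mathcal C(\tau)$, and the upper bound follows by integrating Theorem 3 in $y$.

For the lower bound, we work with the loss $\|\widetilde\mu-\mu^\star\|^2$. Assouad's lemma (Tsybakov, 2009, Chapter 2), applied on $F_\tau$ with values $\pm1/(2\sqrt{n_\ell})$, gives a bound of order $D$. The rest of $\mathcal C(\tau)$ comes from groups of short segments that can be moved.

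**Isolated blocks.** A *block* is a set $B=\{a,\dots,a'\}\subsetneq\{1,\dots,D\}$. Its *span* is $(\tau_{a-1},\tau_{a'}]$, of length $s_B$. Its *neighbours* are those of $\lambda_{a-1}$ and $\lambda_{a'+1}$ that exist, and $G_B$ is the length of the shortest neighbour. The block is *interior* if it has two neighbours, and a *boundary* block otherwise. It is *isolated* if $G_B\ge As_B$, where $A=2^{64}$.

Two isolated blocks cannot each contain a neighbour of the other, since this would give $s_B\ge G_{B'}>s_{B'}\ge G_B>s_B$. So they are either nested or separated by at least one segment. If $B'\subsetneq B$, then $B$ contains a neighbour of $B'$, and
$$G_{B'}\le s_B\le G_B/A.\tag{6}$$
The isolated blocks with a given right neighbour $\lambda$ are nested, so (6) gives
$$\sum_{B:\ \lambda\text{ is the right neighbour of }B}G_B\le2|\lambda|.\tag{7}$$
The same holds for left neighbours.

**Lemma 9.** With sums over isolated blocks,
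$$\mathcal C(\tau)\lesssim D+\sum_{B\text{ interior}}\log(G_B/s_B)+\sum_{B\text{ boundary}}\log\log(G_B/s_B).$$

*Proof.* For an integer $0\le u<\max_\ell j_\ell$, call the maximal blocks of $\{\ell:j_\ell\le u\}$ the *runs* at level $u$. Counting the crossings of each level shows that $\sum_\ell|d_\ell|$ equals twice the number of pairs (level, interior run), plus $2\max_\ell j_\ell-j_1-j_D$. By the identity following (1), $V(\tau)$ is the number of such pairs.

Call a pair $(u,B)$ *heavy* if $s_B>2^u/A$, and *light* otherwise. The number of heavy pairs is at most
$$A\sum_u2^{-u}\sum_{\ell:\,j_\ell\le u}n_\ell\le4AD .$$
A run at level $u$ has $G_B\ge2^{u+1}$. So the block of a light pair is isolated, and a given block belongs to at most $\log_2(G_B/s_B)$ light pairs. Therefore
$$V(\tau)\le4AD+\sum_{B\text{ interior}}\log_2(G_B/s_B).$$

Next, $|d_\ell|$ is the number of pairs whose run has $\tau_\ell$ as an endpoint. Let $x_\ell$ count those that are heavy or interior, so that $\sum_\ell x_\ell\le2(4AD+V(\tau))$. Any remaining pairs all involve one isolated boundary block $B$, and different $\ell$ give different blocks. Thus
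$$\log_2(2+|d_\ell|)\le1+x_\ell+\log_2\big(1+\log_2(G_B/s_B)\big),$$
where the last term is absent if no pair remains. Summing over $\ell$ finishes the proof. ∎

**Two random segmentations.** Each construction uses a family $\mathfrak B$ of isolated blocks, and independent variables $\xi_B$ uniform on $\{0,\dots,N_B-1\}$, with $N_B\ge16$. The *ancestors* of $B$ are the members of $\mathfrak B$ that strictly contain it, and its *descendants* are those it strictly contains.

We process the blocks one at a time, ancestors first. Let $P_B(\xi)$ be the span of $B$ just after it is processed, if $\xi_B=\xi$. Its *range* is $R_B=\bigcup_\xi P_B(\xi)$. These sets depend only on the variables of the ancestors of $B$. Processing $B$ moves change-points only within $R_B$. Call the final segmentation $\tau'$.

*Translations.* Here $\mathfrak B$ consists of the interior isolated blocks, and $N_B=\lfloor G_B/(32s_B)\rfloor$. Processing $B$ translates $\tau_{a-1},\dots,\tau_{a'}$ to the right by $\xi_Bs_B$. Set $E_B(\xi)=P_B(\xi)$.

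By (7), each segment length always stays within a sixteenth of its initial value. So $\tau'\in\mathcal N(\tau)$.

By (6), along any chain of nested blocks starting at $B$, the lengths of the ranges sum to at most $G_B/16$. It follows that separated blocks have disjoint ranges. To see this, apply the bound to the largest block that contains the left one and not the right one.

Every descendant of $B$ has a neighbour in $B$. By (7), the ranges of the descendants of $B$ therefore have total length at most $4s_B/32=s_B/8$.

*Dilations.* Here $\mathfrak B$ consists of the isolated blocks containing $1$; those containing $D$ are handled symmetrically. Let $N_B=\lfloor\frac14\log_2(G_B/s_B)\rfloor$. Processing $B=\{1,\dots,a'\}$ multiplies $\tau_1,\dots,\tau_{a'}$ by $4^{\xi_B}$. Let $E_B(\xi)$ be the last three quarters of $P_B(\xi)$.

Just before $B$ is processed, its span and its neighbour are still in the ratio $s_B:G_B$. So $|R_B|$ is at most a quarter of the length of that neighbour. It follows that the ranges of the descendants of $B$ lie in the first quarter of $P_B(\xi_B)$.

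In the end, each length has been multiplied by a power of 4 and by a factor in $[3/4,1]$. Consecutive segments receive the same power, except across the end of a block $B$. There the powers differ by $4^{\xi_B}$, and
$$2\xi_B\le\tfrac12\log_2(G_B/s_B)\le(d_{a'}+1)/2 .$$
Hence $\tau'\in\mathcal N(\tau)$.

In both constructions, $E_B(\xi)$ is disjoint from $P_B(\xi_B)$ whenever $\xi>\xi_B$. By Lemma 9, it suffices to prove a lower bound of order $W=\sum_{B\in\mathfrak B}\log N_B$ for each construction.

**The random signal.** Let
$$H_B(\xi)^2=\frac{\log N_B}{128\,|P_B(\xi)|}.$$
Segments in no block of $\mathfrak B$ get the value $0$. We assign the other values starting from the ancestors. A block containing a neighbour of $B$ is an ancestor of $B$, so the neighbours of $B$ already have values.

Choose $\beta_B(\xi)\in\{1,3,5\}\cdot H_B(\xi)$ at distance at least $H_B(\xi)$ from the values of the neighbours. This is possible because each neighbour excludes at most one choice. Give the value $\beta_B(\xi_B)$ to the segments whose smallest block is $B$. This defines $\mu^\star\in F_{\tau'}$, with
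$$\|\mu^\star\|^2\le25\cdot\frac{17}{16}\cdot\frac W{128}\le\frac W4.\tag{8}$$
If all segments of $\tau$ have at least $\log n$ points, then $|\mu_i^\star|\le1$ for all $i$, as Example 2 requires.

Let $U_B$ be $R_B$ minus the ranges of the descendants of $B$. The sets $U_B$ are disjoint. On $U_B\cap P_B(\xi_B)$, the signal equals $\beta_B(\xi_B)$. On the rest of $U_B$, it equals the value of a neighbour of $B$.

**Decoding.** Let $\widetilde\mu$ be an estimator. Say that $\xi$ is *accepted* for $B$ if more than half of the points $i\in E_B(\xi)$ satisfy
$$|\widetilde\mu_i-\beta_B(\xi)|<H_B(\xi)/2 .$$
Let $\widehat\xi_B$ be the largest accepted value, or $-1$ if there is none. It depends only on $\widetilde\mu$ and on the variables of the ancestors of $B$.

Suppose $\widehat\xi_B\ne\xi_B$. Then either $\xi=\xi_B$ is not accepted, or some $\xi>\xi_B$ is accepted. For this $\xi$, at least $\frac38|P_B(\xi)|$ points of $U_B$ satisfy $|\widetilde\mu_i-\mu_i^\star|\ge H_B(\xi)/2$. The fraction arises as $\frac12-\frac18$ for translations and as $\frac12\cdot\frac34$ for dilations. Thus
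$$\|\widetilde\mu-\mu^\star\|^2\ge\frac3{4096}(W-T),\qquad T=\sum_{B}\mathbf 1\{\widehat\xi_B=\xi_B\}\log N_B .\tag{9}$$

Let $\mathbb P$ be the joint law of $((\xi_B),Y)$. Let $\mathbb P_0$ be the law under which $Y$ is independent of $(\xi_B)$ and has mean zero. In both examples, the Kullback–Leibler divergence from the zero signal is at most $\|\mu^\star\|^2$. So (8) gives $\mathrm{KL}(\mathbb P,\mathbb P_0)\le W/4$.

Under $\mathbb P_0$, condition on $\widetilde\mu$ and reveal the $\xi_B$ with ancestors first. Each guess is correct with conditional probability at most $1/N_B$. Hence $\mathbb E_0e^T\le2^{|\mathfrak B|}\le e^{W/4}$, using $N_B\ge16$. The entropy inequality now gives
$$\mathbb E\,T\le\mathrm{KL}(\mathbb P,\mathbb P_0)+\log\mathbb E_0e^T\le W/2 .$$
By (9), the Bayes risk is at least $3W/8192$. ∎

### 5.6 Proof of Theorem 7

Rescale so that $M=1$. Write $x=\log n$ and $v(\lambda)=\sum_{i\in\lambda}v_i$. Below, $A_1,A_2,\dots$ are numerical constants, all at least 1.

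**Step 1: empirical variances.** With probability at least $1-4n^{-2}$, every interval $\lambda$ satisfies
$$|\lambda|Z(\lambda)\lesssim x\big(v(\lambda)+\min(x,|\lambda|)\big),\qquad
\sum_{i\in\lambda}\|\varepsilon_i\|^2\lesssim v(\lambda)+x,\qquad
v(\lambda)\lesssim|\lambda|\widehat v(\lambda)+x.\tag{10}$$
The first two bounds are (B.4) and (B.5) with $z=4x$. For the third, split $\lambda$ into disjoint consecutive pairs and sum $\|Y_i-Y_{i+1}\|^2$ over these pairs. The sum is at most $2|\lambda|\widehat v(\lambda)$, and its mean is at least $v(\lambda)-1$. Apply (B.5) to it.

We also have $v(\lambda)\le|\lambda|$, and every weight satisfies $n_\ell w_\ell\ge\min(x,n_\ell)$. So on the event (10), every feasible pair satisfies
$$v(\lambda_\ell)\le A_1n_\ell w_\ell,\qquad Z(\lambda_\ell)\le A_2\,x\,w_\ell\qquad\text{for all }\ell.\tag{11}$$

**Step 2: chains.** A *chain* is a sequence of consecutive intervals $\lambda_1,\dots,\lambda_q$, placed anywhere in $(0,n]$, with weights $w_\ell=2^{-k_\ell}\ge\min(1,x/n_\ell)$ such that $v(\lambda_\ell)\le A_1n_\ell w_\ell$. We claim that, with probability at least $1-n^{-2}$, every chain satisfies
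$$\sum_{\ell\le q}\min\Big(\frac{Z(\lambda_\ell)}{w_\ell},A_2x\Big)\lesssim x+\Gamma,\qquad\Gamma=\sum_{\ell<q}\big(1+|d_\ell|+|k_{\ell+1}-k_\ell|\big).\tag{12}$$

Encode a chain by its two exact endpoints, the integers $j_\ell$ and $k_\ell$, and the rounded points $t_\ell$ of Section 5.3. The endpoints, $j_1$ and $k_1$ have $\lesssim n^4$ joint values. Going from left to right, each $t_\ell$ has at most $4\cdot2^{|d_\ell|}$ values. Since
$$\sum_{d,k\in\mathbb Z}4\cdot2^{|d|}\,2^{-6(1+|d|+|k|)}\le\tfrac12,$$
the sum of $2^{-6\Gamma}$ over all codes is $\lesssim n^4$.

Fix a code and an index $\ell$. Let $U$ be the union of all intervals $\lambda\subset\lambda_\ell^+$ of scale $j_\ell$ with $v(\lambda)\le A_1|\lambda|w_\ell$. A minimal subcover of $U$ covers each point at most twice, so it has at most 8 members. Hence $v(U)\le16A_12^{j_\ell}w_\ell$.

Put $Z_\ell^+=2^{-j_\ell}\max_{J\subset U}\|S_J\|^2$. This bounds $Z(\lambda_\ell)$ for every chain with this code. For $z\le A_2x$, we have $\min(z,|U|)\lesssim2^{j_\ell}w_\ell$. So (B.4), applied to $(\varepsilon_i)_{i\in U}$, gives
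$$\mathbb P\big(\min(Z_\ell^+/w_\ell,A_2x)>A_3z\big)\le2e^{-z}.$$
For $z>A_2x$ this bound is trivial. Lemma 10 and a union bound over the codes now prove (12), as in Section 5.3.

**Step 3: integrating over the weights.** Work on the event $\Omega$ where (10) and (12) hold, and consider a feasible pair $(\tau',w')$. Write
$$\sum_\ell Z(\lambda'_\ell)=\int_0^1\sum_{\ell:\,w'_\ell>s}\frac{Z(\lambda'_\ell)}{w'_\ell}\,ds .$$
By (11), for each $s$ the maximal runs of $\{\ell:w'_\ell>s\}$ are chains, and the truncation in (12) is inactive.

The number of these chains integrates to $w'_1+\sum_\ell(w'_{\ell+1}-w'_\ell)_+$. The indices $\ell$ and $\ell+1$ lie in one chain exactly when $s<\min(w'_\ell,w'_{\ell+1})$. Moreover,
$$\min(w'_\ell,w'_{\ell+1})\,|k'_{\ell+1}-k'_\ell|\le|w'_{\ell+1}-w'_\ell| .$$
Integrating (12) therefore gives
$$\sum_\ell Z(\lambda'_\ell)\le A_4\,\mathcal C(\tau',w').\tag{13}$$

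**Step 4: a feasible competitor.** Fix a valid pair $(\tau,w)$. Then $v_i\le\nu(\lambda_\ell)\le2w_\ell$ on $\lambda_\ell$. Let $b_\ell$ be the contribution of $\lambda_\ell$ to $b$. We have $n_\ell\widehat v(\lambda_\ell)\le2\sum_{i\in\lambda_\ell}\|\varepsilon_i\|^2+2b_\ell$. So on $\Omega$, whenever $n_\ell>x$,
$$\widehat v(\lambda_\ell)\le\max(A_5w_\ell,\,4b_\ell/n_\ell),$$
where we take $A_5$ to be a power of two.

Let $\rho_\ell$ be the least integer power of two that is at least $4b_\ell/n_\ell$. Set $\rho_\ell=0$ if $b_\ell=0$ or $n_\ell\le x$; in the latter case $w_\ell=1$. Then the weights
$$\widetilde w_\ell=\min\big(1,\max(A_5w_\ell,\rho_\ell)\big)$$
are feasible on $\Omega$. Using $1+|d_\ell|\lesssim x$ and $x\rho_\ell\le8b_\ell$, we get
$$\mathcal C(\tau,\widetilde w)\lesssim\mathcal C(\tau,w)+x\sum_\ell\rho_\ell\lesssim\mathcal C(\tau,w)+b.\tag{14}$$

**Step 5: the term $\Xi$.** By (5) and Doob's inequality, $\mathbb EQ_\ell^+\lesssim w_{\ell+1}(2+|d_\ell|)$. Next we show that $\mathbb EK_\ell^+\lesssim w_{\ell+1}$, assuming $\delta_\ell\ne0$.

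If the data are identically distributed on $\lambda_{\ell+1}$, this is Kingman's inequality (B.6). Otherwise, let $T_h=-2\langle S_{(\tau_\ell,\tau_\ell+h]},\delta_\ell\rangle$. By independence, $\mathbb ET_h^4\lesssim h^2\|\delta_\ell\|^4w_{\ell+1}^2$. For $z>0$, put $H=z/(\eta\|\delta_\ell\|^2)$. Doob's inequality gives
$$\mathbb P(K_\ell^+>z)\le\sum_{i\ge0}\mathbb P\Big(\max_{h\le\min(2^iH,\,n_{\ell+1})}T_h>2^{i-1}z\Big)\lesssim\frac{w_{\ell+1}^2}{z^2},$$
and the claim follows by integration.

The terms $Q_\ell^-$ and $K_\ell^-$ obey the same bounds with $w_\ell$. Also,
$$\max(w_\ell,w_{\ell+1})(1+|d_\ell|)\lesssim\min(w_\ell,w_{\ell+1})(1+|d_\ell|)+x\,|w_{\ell+1}-w_\ell| .$$
Hence $\mathbb E\,\Xi\lesssim\mathcal C(\tau,w)$.

**Conclusion.** On $\Omega$, inequality (3) holds for Algorithm 2 with the weighted penalties and the competitor $(\tau,\widetilde w)$. If $c\ge168A_4$, then (13) and (14) give
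$$\|g-\mu^\star\|^2\lesssim c\big(b+\mathcal C(\tau,w)\big)+\Xi .$$
The complement of $\Omega$ has probability at most $5n^{-2}$, and the loss never exceeds $4n$. Its contribution to the expectation is at most $20/n\le20\,\mathcal C(\tau,w)$. Taking expectations completes the proof. ∎

## 6 Conclusion

The cost of not knowing a segmentation is $\mathcal C(\tau)$, up to numerical constants. The factor $\log(n/D)$ is needed only when consecutive segments have very different lengths. Otherwise a quadratic-time algorithm estimates the signal at the same rate as if the change-points were given. Three questions remain.

**Calibration.** Our constants are large and have not been optimized, and we report no experiments. It is open whether the slope heuristics can calibrate a penalty of the form (1).

**Varying noise.** Theorem 7 has no matching lower bound. We do not know the exact price of a change in the noise level. In high effective dimension, the geometric part of the penalty should also involve operator norms of the covariances rather than their traces.

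**False detections.** Corollary 4 bounds the number of estimated change-points only up to a constant factor. It would be useful to combine it with control of the false discovery rate, as studied by Davis and Walther (2026).

## Appendix A. Additional proofs

**Proof of Proposition 1.** Each term $\log_2(2+|d_\ell|)$ lies between $1$ and $1+|d_\ell|$. Therefore $D\le\mathcal C(\tau)\le D+2\sum_\ell|d_\ell|$.

For part 1, concavity gives $\sum_\ell|d_\ell|\le2\sum_\ell j_\ell\le2D\log_2(n/D)$.

For part 2, the segments are the leaves of a binary tree with $2D-2$ edges. The quantity $|d_\ell|$ is at most the distance in the tree between leaves $\ell$ and $\ell+1$. These paths use each edge at most twice, so $\sum_\ell|d_\ell|\le4D$.

For part 3, draw $\tau$ uniformly. Given the change-points of even index, those of odd index are independent, and each is uniform between its two neighbours. With $m=n_\ell+n_{\ell+1}-1$, we have $2^{|d_\ell|}\le2m/\min(n_\ell,n_{\ell+1})$. So the conditional mean of $2^{|d_\ell|/2}$ is at most
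$$2\sqrt2\,m^{-1}\sum_{i\le m}\sqrt{m/i}\le6 .$$
The same holds with the parities exchanged. By the Cauchy–Schwarz inequality, $\mathbb E\,2^{\sum_\ell|d_\ell|/4}\le6^{D/2}$. Hence $\mathbb P(\sum_\ell|d_\ell|>12D)\le(\sqrt6/8)^D\le e^{-D}$. ∎

**Proof of Corollary 4.** Let $q_\ell=\min(e_\ell,r_\ell)$. The estimator is constant on $(\tau_\ell-q_\ell,\tau_\ell+q_\ell]$, so its squared error there is at least $q_\ell\Delta_\ell^2/2$. Each index lies in at most two of these intervals. Thus $\sum_\ell q_\ell\Delta_\ell^2\le4n\,\mathcal R(\widehat\mu_{\widehat\tau})$. Apply Theorem 3, and recall that $\widehat\tau$ has at most $\mathcal C(\widehat\tau)$ segments. ∎

**Proof of Proposition 6.** Group the true segments into $D/2$ consecutive pairs. If $D'\le D/4$, at least $D/4$ pairs are left uncut. Each of them contributes at least $(\log m)/80$ to the squared error, which gives the bound.

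Now let $D'>D/4$. Call an interval $J$ *large* if $(\sum_{i\in J}Y_i)^2/|J|\ge(\log m)/4$. For $m$ large, each true segment contains a large interval with probability at least $19/20$. In Example 1, take a single extreme observation. In Example 2, take a run of $\lceil(\log m)/4\rceil$ ones. By Markov's inequality, with probability at least $9/10$, at least half of the segments contain a large interval.

On this event, some segmentation with $D'$ segments isolates $\lfloor(D/4-1)/2\rfloor\ge D/10$ large intervals, possibly cutting them further. Since $\widehat\tau(D')$ maximizes $\|\Pi_\tau Y\|^2$, we get $\|\widehat\mu_{\widehat\tau(D')}\|^2\ge D(\log m)/40$. Also $\|\mu^\star\|^2=D(\log m)/160$. By the triangle inequality, the squared error is at least $D(\log m)/160$. ∎

## Appendix B. Classical inequalities

Let $\varepsilon_1,\dots,\varepsilon_h$ be independent and centered in a separable Hilbert space, and let $S^*=\max_{i\le h}\|\varepsilon_1+\dots+\varepsilon_i\|$. Theorem 3.1 of Pinelis (1994) states that, for $\theta,r>0$,
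$$\mathbb P(S^*\ge r)\le2e^{-\theta r}\prod_{i\le h}\mathbb E\big[e^{\theta\|\varepsilon_i\|}-\theta\|\varepsilon_i\|\big].\tag{B.1}$$

Under (SG), each factor is at most $e^{2\theta^2\sigma^2}$. For $\theta\sigma\le1$, use $e^a-a\le e^{a^2}$ and Jensen's inequality. For $\theta\sigma>1$, use $\theta\|\varepsilon_i\|\le\theta^2\sigma^2/4+\|\varepsilon_i\|^2/\sigma^2$. Optimizing in $\theta$ gives
$$\mathbb P(S^{*2}>8h\sigma^2z)\le2e^{-z}.\tag{B.2}$$
Since $e^a-a\le e^{|a|}-|a|$, we also have
$$\mathbb Ee^{\langle\varepsilon_i,u\rangle}\le e^{2\sigma^2\|u\|^2}.\tag{B.3}$$

If $\|\varepsilon_i\|\le2$ and $\theta\le1/2$, each factor in (B.1) is at most $e^{\theta^2v_i}$. Let $v=\sum_iv_i$ and take $\theta=\min(1/2,\sqrt{z/v})$. Then $S^*\le2\sqrt{vz}+2z$ with probability at least $1-2e^{-z}$. Since also $S^*\le2h$, on this event
$$\max_J\|S_J\|^2\le32z\big(v+\min(z,h)\big).\tag{B.4}$$

For a sum $T$ of independent variables with values in $[0,4]$, Chernoff's bounds give
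$$\mathbb P(T>2\,\mathbb ET+4z)\le e^{-z},\qquad\mathbb P(\mathbb ET>2T+8z)\le e^{-z}.\tag{B.5}$$

For a random walk $(T_h)$ started at $0$, with i.i.d. centered steps of variance $s^2$, and for $a>0$, Kingman (1962) proves
$$\mathbb E\sup_{h\ge0}(T_h-ah)\le s^2/(2a).\tag{B.6}$$

**Lemma 10.** Let $T_1,\dots,T_m\ge0$ satisfy $\mathbb P(T_i>az)\le N_ie^{-z}$ for all $z\ge0$. Suppose they can be split into $q$ groups, each consisting of independent variables. Then, with probability at least $1-e^{-z}$,
$$\sum_iT_i\le2a\Big(\sum_i\log(1+N_i)+qz\Big).$$

*Proof.* Integrating the tail gives $\mathbb Ee^{T_i/(2a)}\le1+N_i$. By Hölder's inequality, $\mathbb E\exp(\sum_iT_i/(2aq))\le\prod_i(1+N_i)^{1/q}$. Markov's inequality concludes. ∎
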